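\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sig}{sig}

\begin{document}

\title{The dynamical spectrum of a generic Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

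\begin{abstract}
We determine all dynamical degrees of automorphisms of a generic Enriques surface, in any characteristic. The answer is a congruence modulo $4$ for the Salem polynomial, together with explicit further conditions in degrees $6$, $8$ and $10$. It follows that the number of dynamical degrees up to $X$ of all Enriques surfaces has order of magnitude $X^4$, and that one generic surface realises a positive proportion of them.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an automorphism of a smooth projective surface $Y$ over an algebraically closed field. Its dynamical degree $\lambda(f)$ is the spectral radius of $f^*$ on $\Num(Y)$. Over the complex numbers, $\log\lambda(f)$ is the topological entropy of $f$. If $\lambda(f)>1$, then it is a Salem number: an algebraic integer $\tau>1$ whose other conjugates are $\tau^{-1}$ and possibly some numbers of absolute value one. The \emph{realisation problem} asks which Salem numbers arise from a given class of surfaces.

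Reschke \cite{Res} solved this problem for complex $2$-tori. Uehara \cite{Ueh} expressed the answer for rational surfaces in terms of Weyl groups. Bayer-Fluckiger \cite{BF1,BF2} and Takada \cite{Tak} gave criteria for non-projective K3 surfaces. Less is known for Enriques surfaces. Matsumoto, Ohashi and Rams \cite{MOR} found necessary conditions modulo $2$, which were sharpened in \cite{BRS}. Brandhorst \cite{Bra} decided which Salem numbers have \emph{some power} that is realised. Oguiso and Yu \cite{OY} found the smallest value on complex Enriques surfaces, and Brandhorst and Zach \cite{BZ} wrote down an automorphism attaining it.

Even for a generic Enriques surface, whose automorphism group has been known since the work of Barth and Peters \cite{BP} and Nikulin \cite{Nik}, we know of no earlier criterion. Dolgachev \cite[\S 3.1]{Dol} computed a number of examples. In this paper we solve the realisation problem for these surfaces.

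We call an Enriques surface $Y$ \emph{generic} if the image of $\Aut(Y)$ in $O(\Num(Y))$ is the $2$-congruence subgroup of the Weyl group of $E_{10}$. Martin \cite{Mar} showed that this is the generic behaviour in every characteristic; see Section \ref{sec:enriques}.

Let $\tau$ be a Salem number of degree $2n$ with minimal polynomial $S$. Put
\[
\theta=\frac{\tau+\tau^{-1}-2}{4},
\]
and let $Q(u)=u^n-cu^{n-1}+\dots\in\QQ[u]$ be the minimal polynomial of $\theta$. Thus
\begin{equation}\label{eq:SQ}
S(x)=(4x)^n\,Q\Big(\frac{(x-1)^2}{4x}\Big),\qquad |S(1)|=4^n|Q(0)|,\qquad |S(-1)|=4^n|Q(-1)|.
\end{equation}
We call $\tau$ \emph{admissible} if $Q\in\ZZ[u]$ and
\begin{equation}\label{eq:cong}
Q\big(u+\sqrt{u^2+u}\big)\cdot Q\big(u-\sqrt{u^2+u}\big)\equiv(-1)^{n+c}\,Q(u)\pmod{4\ZZ[u]}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $Y$ be a generic Enriques surface and $\tau$ a Salem number. There is an automorphism $f\in\Aut(Y)$ with $\lambda(f)=\tau$ if and only if $\tau$ is admissible and one of the following holds.
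\begin{enumerate}
\item $\tau$ has degree $2$ or $4$.
\item $\tau$ has degree $6$ and $c$ is odd.
\item $\tau$ has degree $6$, $c$ is even, at least one of $|S(1)|$, $|S(-1)|$ is a square, and some prime of $\QQ(\theta)$ dividing $\theta(\theta+1)$ does not split in $\QQ(\tau)$.
\item $\tau$ has degree $8$, and either $c$ is odd and $|S(1)|$ is a square, or $c$ is even and $|S(-1)|$ is a square.
\item $\tau$ has degree $10$, $c$ is even, and both $|S(1)|$ and $|S(-1)|$ are squares.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:lattice} is more precise: it lists the characteristic polynomials of the isometries $f^*$. In small degree the criterion reads as follows.

\begin{corollary}\label{cor:small}
A quadratic Salem number $\tau$ is realised on a generic Enriques surface if and only if $\tau+\tau^{-1}\equiv\pm2\pmod{16}$. A quartic one is realised if and only if $Q$ is integral and congruent modulo $4$ to one of
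\[u^2,\qquad (u+1)^2,\qquad u^2+u,\qquad u^2+u-1.\]
\end{corollary}

The theorem also gives the size of the spectrum of \emph{all} Enriques surfaces.

\begin{corollary}\label{cor:count}
Let $Y$ be a generic Enriques surface, and let $X\to\infty$.
\begin{enumerate}
\item Among the Salem numbers $\tau\le X$ of degree $2$, $4$, $6$, the proportion realised on $Y$ tends to $2^{-3}$, $2^{-8}$, $2^{-16}$, respectively.
\item The number of Salem numbers $\tau\le X$ realised on $Y$ is $\asymp X^{7/2}$ in degree $8$ and $\asymp X^4$ in degree $10$.
\item The number of Salem numbers $\tau\le X$ realised on some Enriques surface, over some algebraically closed field, is $\asymp X^4$. A positive proportion of them is realised on $Y$.
\end{enumerate}
\end{corollary}

We do not classify the dynamical degrees of special Enriques surfaces. These can carry automorphisms which act non-trivially modulo $2$, such as the one of minimum entropy in \cite{OY,BZ}. In the presence of smooth rational curves one also has to control the nef cone.

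\medskip
\noindent\textbf{Question:} Does the proportion in Corollary \ref{cor:count}(3) converge, and if so, to what?

\subsection{Outline}
Section \ref{sec:prelim} reduces the problem to one about lattices with an action of a certain ring $\Lambda$. In Section \ref{sec:cong} we derive the congruence \eqref{eq:cong} from a Pfaffian. Section \ref{sec:local} contains the local lattice theory. In Section \ref{sec:first} we turn the congruence into an explicit even unimodular $\Lambda$-lattice, whose rank and signature are corrected in Section \ref{sec:aut}. Section \ref{sec:count} contains the proofs of the corollaries and some examples.

The use of trace forms and the square conditions go back to Gross and McMullen \cite{GM}. Our local-global strategy is that of Bayer-Fluckiger and Taelman \cite{BT}, and the sets of primes $P_\pm$ below play the role of the sets which link different factors in \cite{BF1,Tak}. These works do not require the isometry to be trivial modulo $2$. That requirement is the source of \eqref{eq:cong} and of the parity conditions on $c$. It is handled by Propositions \ref{prop:necessary} and \ref{prop:first}.

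\section{Preliminaries}\label{sec:prelim}

\subsection{Enriques surfaces}\label{sec:enriques}
Let $L$ be an even unimodular lattice of signature $(1,8k+1)$. It is unique up to isometry \cite[Chapter V]{Ser}. We write $\Gamma(L)$ for the group of isometries which preserve the positive cone and act trivially on $L/2L$. Suppose that an isometry preserves the positive cone and has spectral radius $\tau>1$. Then it is semisimple, $\tau$ is a Salem number, and the characteristic polynomial is the product of $S$ and cyclotomic polynomials; see e.g.\ \cite{McM}.

For an Enriques surface $Y$ the lattice $\Num(Y)\cong E_{10}$ is of this kind, with $k=1$. By our definition, $Y$ is generic if $\Aut(Y)$ has image $\Gamma(E_{10})$. A very general complex Enriques surface is generic \cite{BP,Nik}. In any characteristic, the same holds outside a proper closed subset of the moduli of Enriques surfaces without smooth rational curves, where in characteristic $2$ one considers ordinary surfaces \cite[Theorem B]{Mar}. So Theorem \ref{thm:main} is a statement about $\Gamma(E_{10})$.

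\subsection{Quadratic spaces}
A \emph{space} is a finite dimensional vector space over $\QQ$ or $\QQ_p$ with a non-degenerate symmetric bilinear form $(x,y)$. We put $q(x)=(x,x)/2$, and $W(-1)$ denotes $W$ with the opposite form. For $W$ of dimension $2r$ we set $\disc W=(-1)^r\det W$, taken modulo squares. Over $\QQ$ we write $\sig W$ for the number of positive squares minus the number of negative squares. Let $N_d$ be the plane with $q=x^2-dy^2$. Let $H_p$ be the quaternion division algebra over $\QQ_p$ with $q=\Nrd$. We use the following classical facts \cite{OM,Ser}.

\begin{enumerate}
\item[(Q1)] If a $\QQ_p$-space of even dimension and discriminant $d$ contains an even unimodular lattice, then $\QQ_p(\sqrt d)/\QQ_p$ is unramified and the space is Witt equivalent to $N_d$.
\item[(Q2)] A $\QQ_p$-space of even dimension and discriminant $1$ is either hyperbolic or the sum of a hyperbolic space and $H_p$. The space $H_p\oplus H_p$ is hyperbolic.
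\item[(Q3)] Let $W$ be a $\QQ$-space of even dimension and discriminant $1$, and let $\Sigma$ be the finite set of primes where it is not hyperbolic. Then $\sig W\equiv4|\Sigma|\pmod 8$. Every pair $(\sig W,\Sigma)$ satisfying this congruence occurs.
\item[(Q4)] An indefinite $\QQ$-space of dimension at least $5$ is isotropic.
\item[(Q5)] Let $E/K$ be a quadratic extension of number fields, and $\Sigma$ a finite set of non-split places of $K$ of even cardinality. Then some $\mu\in K^\times$ fails to be a local norm exactly at the places in $\Sigma$.
\end{enumerate}

\subsection{The ring $\Lambda$}
Let $h$ be a variable. We put
\[g=1+2h,\qquad\Lambda=\ZZ[h,g^{-1}],\]
with the involution $\bar g=g^{-1}$, that is, $\bar h=-h/g$. Set $u=h^2/g$ and $w=h(h+1)/g$. Then
\begin{gather*}
\bar u=u,\qquad\bar w=-w,\qquad w^2=u^2+u,\qquad h=u+w,\\
h\bar h=-u,\qquad(h+1)(\bar h+1)=u+1.
\end{gather*}
Hence $\Lambda=\ZZ[u]\oplus\ZZ[u]w$, and
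\begin{equation}\label{eq:trace}
\xi+\bar\xi\in2\ZZ[u]\qquad\text{for all }\xi\in\Lambda.
\end{equation}
The left hand side of \eqref{eq:cong} is $Q(h)Q(\bar h)$.

An isometry $G=1+2H$ of a lattice, with $H$ an endomorphism of the lattice, amounts to a $\Lambda$-module structure with $(\xi x,y)=(x,\bar\xi y)$. Here $h$ acts as $H$.

\section{The congruence}\label{sec:cong}

\begin{lemma}\label{lem:pfaff}
Let $G=1+2H$ be an isometry of an even unimodular lattice of rank $2m$, with $H$ integral. Then $P(x)=\det(x-H)$ is a square modulo $2$. If $p\in\ZZ[x]$ satisfies $p^2\equiv P\pmod2$, then
\[P(h)\equiv\pm g^m\,p(h)\,p(\bar h)\pmod{4\Lambda}.\]
\end{lemma}

\begin{proof}
Let $B$ be a Gram matrix. From $G^tBG=B$ we get $BH+H^tB=-2H^tBH$. Put $T=B(x-H)$. Then $T+T^t=2Z$ with $Z=xB+H^tBH$. The matrix $Z$ is symmetric with even diagonal, so $Z=N+N^t$ for a matrix $N$ over $\ZZ[x]$. The matrix $A=T-2N$ is alternating. Expand
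\[\Pf\big(A+s(N-N^t)\big)=F_0+F_1s+\dots\in\ZZ[x,s].\]
Square this and differentiate at $s=0$. Since $\adj A$ is skew-symmetric, we obtain $\Tr(\adj(A)N)=F_0F_1$. Therefore
\begin{equation}\label{eq:detT}
\pm P=\det(A+2N)\equiv F_0^2+2F_0F_1\pmod4.
\end{equation}
In particular $P$ is a square modulo $2$, and $F_0\equiv p\pmod 2$.

We compute $F_1$ modulo $2$. Write $p=\prod_{i=1}^m(x+a_i)$ over $\overline{\FF}_2$. The eigenvalues of $H$ modulo $2$ are the $a_i$, each taken twice. As $H^tB\equiv BH$, we have
\[A+s(N-N^t)\equiv B\big((x+H)+s(x+H^2)\big)\pmod2.\]
Square roots are unique in $\overline{\FF}_2[x,s]$, so the Pfaffian reduces to $\prod_i\big((x+a_i)+s(x+a_i^2)\big)$. Using $x+a_i^2=(x+a_i)^2+x^2+x$ we find
\[F_1\equiv(mx+e)\,p+(x^2+x)\,p'\pmod2,\qquad e=\textstyle\sum_ia_i\in\FF_2.\]
Now \eqref{eq:detT} becomes
\[\pm P\equiv(1+2e)(1+2mx)\big(p^2+2(x^2+x)pp'\big)\pmod4.\]
Modulo $4\Lambda$ we have $g^m\equiv1+2mh$ and $\bar h\equiv h+2(h^2+h)$. The latter gives $p(h)p(\bar h)\equiv p(h)^2+2(h^2+h)p(h)p'(h)$, and the claim follows.
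\end{proof}

\begin{lemma}\label{lem:lift}
Let $Q=u^n-cu^{n-1}+\dots\in\ZZ[u]$. The reduction of $(-1)^{n+c}Q(h)Q(\bar h)$ modulo $4$ is monic of degree $n$, is congruent to $Q$ modulo $2$, and depends only on $Q$ modulo $2$. Hence every monic polynomial over $\FF_2$ has exactly one monic lift modulo $4$ which satisfies \eqref{eq:cong}.
\end{lemma}

\begin{proof}
If $r_i$ are the roots of $Q$, then
\[Q(h)Q(\bar h)=\prod_i\big(r_i^2-(1+2r_i)u\big).\]
Its leading coefficient is $(-1)^n\prod(1+2r_i)\equiv(-1)^{n+c}\pmod4$. Modulo $2$ we have $\bar h\equiv h$ and $h^2\equiv u$, which gives the second assertion. The third follows from \eqref{eq:trace}.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $G\in\Gamma(L)$ have spectral radius $\tau>1$. Then $\tau$ is admissible, and the characteristic polynomial of $G$ is $S(x)(x-1)^{2a}(x+1)^{2b}$ for some integers $a,b\ge0$.
\end{proposition}

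\begin{proof}
The element $u\in\Lambda$ acts on $L$ with eigenvalue $\theta$, so $Q\in\ZZ[u]$. If a root of unity $\zeta$ is an eigenvalue of $G$, then $(\zeta-1)/2$ is an algebraic integer. For $\zeta\neq\pm1$ its norm would have absolute value strictly between $0$ and $1$. So the characteristic polynomial is $S(x)(x-1)^{a'}(x+1)^{b'}$. With $P$ as in Lemma \ref{lem:pfaff}, \eqref{eq:SQ} gives
\[P(h)=g^nQ(u)\,h^{a'}(h+1)^{b'}\equiv Q(h)^2\,h^{a'}(h+1)^{b'}\pmod{2\Lambda}.\]
This is a square in $\Lambda/2\Lambda=\FF_2[h]$. Hence $a'=2a$ and $b'=2b$, and we may take $p=Q(x)x^a(x+1)^b$. Lemma \ref{lem:pfaff} now reads
\[Q(u)\,u^a(u+1)^b\equiv\pm Q(h)Q(\bar h)\,u^a(u+1)^b\pmod{4\ZZ[u]}.\]
We cancel the monic factor $u^a(u+1)^b$. The sign is then determined by Lemma \ref{lem:lift}.
\end{proof}

\section{The local lattice theory}\label{sec:local}

\subsection{$\Lambda$-spaces}
\begin{definition}
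A \emph{$\Lambda$-space} is a space over $\QQ$ or $\QQ_p$ with a linear action of $\Lambda$ such that $(\xi x,y)=(x,\bar\xi y)$. It is \emph{good} if it is spanned by a $\Lambda$-stable even unimodular lattice over $\ZZ$ or $\ZZ_p$, respectively.
\end{definition}

Orthogonal sums and opposites of good spaces are good. For a space $W$, we write $W^+$ and $W^-$ for the $\Lambda$-spaces in which $h$ acts on $W$ as $0$ and as $-1$. Then $g$ acts as $+1$ and as $-1$. The next lemma is an elementary substitute for the equivariant Witt groups of \cite{BT}.

\begin{lemma}\label{lem:good}
Let $V$ and $V'$ be $\Lambda$-spaces.
\begin{enumerate}
\item If $V'$ and $V\oplus V'$ are good, then so is $V$.
\item Over $\QQ$, the space $V$ is good if and only if $V\otimes\QQ_p$ is good for all $p$.
\item If $V$ is spanned by a $\Lambda$-stable lattice and is the direct sum of two totally isotropic $\Lambda$-stable subspaces, then it is good.
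\item If $V$ is good over $\QQ_p$, then so is the largest subspace on which $u$ is topologically nilpotent. The same holds for $u+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M'\subset V'$ and $M\subset V\oplus V'$ be $\Lambda$-stable even unimodular lattices. Let $M_1$ be the projection of $M\cap(V\oplus M')$ to $V$. It is $\Lambda$-stable and even. Its dual is
\[V\cap\big(M\cap(V\oplus M')\big)^\vee=V\cap(M+M')=M_1.\]

(2) Any lattice spanning $V$ is even, unimodular and $\Lambda$-stable at almost all primes. We can modify it at the remaining ones.

(3) Take a stable lattice in one subspace and add its dual in the other.

(4) The image of $\ZZ_p[u]$ in the endomorphism ring of a stable even unimodular lattice is a product of local rings. Its idempotents are self-adjoint, so they split the lattice orthogonally. One of them projects onto the subspace in question.
\end{proof}

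\subsection{The Salem part}
From now on $\tau$ is admissible. Put $K=\QQ(\theta)$ and $E=\QQ(\tau)$. By \eqref{eq:SQ}, sending $g$ to $\tau$ identifies $(\Lambda\otimes\QQ)/(Q(u))$ with $E$. The image of $\Lambda$ consists of algebraic integers.

For $\beta\in K^\times$ let $E(\beta)$ be the $\Lambda$-space $E$ with $q(x)=\Tr_{K/\QQ}(\beta x\bar x)$. Since the trace pairing is non-degenerate, every $\Lambda$-space over $\QQ$ on which $g$ has characteristic polynomial $S$ is of this form. We have
\[E(\beta)\otimes\QQ_p=\bigoplus_{v\mid p}E_v(\beta),\]
where $v$ runs over the places of $K$ above $p$. The summand $E_v(\beta)$ depends only on $\beta$ modulo local norms. By Lemma \ref{lem:good}(3), $E_v(\beta)\oplus E_v(-\beta)$ is always good, and $E_v(\beta)$ itself is good when $v$ splits in $E$.

The real place of $K$ with $\theta>0$ contributes a hyperbolic plane to $E(\beta)\otimes\RR$. At the other $n-1$ real places we have $-1<\theta<0$. They do not split in $E$, and each contributes a definite plane with the sign of $\beta$.

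\begin{definition}
Let $P_+$ be the set of rational primes lying under a prime of $K$ which divides $\theta$ and does not split in $E$. Define $P_-$ in the same way with $\theta+1$ in place of $\theta$.
\end{definition}

\begin{lemma}\label{lem:outside}
Suppose that $E(\beta)\oplus V_+^+\oplus V_-^-$ is good, where $V_+$ and $V_-$ are $\QQ$-spaces. If $p\notin P_\pm$, then $V_\pm\otimes\QQ_p$ is spanned by an even unimodular lattice.
\end{lemma}

\begin{proof}
We treat the sign $+$. By Lemma \ref{lem:good}(4), the sum of $V_+^+\otimes\QQ_p$ and the $E_v(\beta)$ with $v\mid p$ and $v\mid\theta$ is good. These places all split, so the $E_v(\beta)$ are good and can be cancelled.
\end{proof}

At the primes of $P_\pm$, a change of $\beta$ can be compensated in the $(\pm1)$-eigenspace. The argument works uniformly, including for $p=2$.

\begin{lemma}\label{lem:flip}
Let $v\mid p$ be a non-split prime dividing $\theta$, and suppose that $\mu\in K_v^\times$ is not a norm from $E_v$. Then
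\[E_v(\beta\mu)\oplus E_v(-\beta)\oplus H_p^+\]
is good. If $v$ divides $\theta+1$ instead, the same holds with $H_p^-$.
\end{lemma}

\begin{proof}
The first two summands form the quaternion division algebra $D=E_v\oplus E_vj$, where $j^2=\mu$. Its quadratic form is $\Tr_{K_v/\QQ_p}(-\beta\Nrd)$, and $\Lambda$ acts by left multiplication. Right multiplications commute with $\Lambda$, and $\Nrd\colon D^\times\to K_v^\times$ is onto. So we may assume that $\beta$ generates the inverse different of $K_v/\QQ_p$.

Let $\OO$ be the maximal order of $D$ and $\mathfrak P$ its maximal ideal. Then $\OO$ is a $\Lambda$-stable even lattice with dual $\mathfrak P^{-1}$. Let $\FF_r$ be the residue field of $K_v$. The discriminant module $A=\mathfrak P^{-1}/\OO$ can be identified with $\FF_{r^2}$, with
\[q(y)=\ell(y^{r+1})/p\pmod\ZZ\]
for a non-zero $\FF_p$-linear map $\ell\colon\FF_r\to\FF_p$. Its Gauss sum is
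\[\sum_{y\in A}e^{2\pi iq(y)}=1-(r+1)=-r.\]
In the same way, the maximal order of $H_p$ has a discriminant module $A'$ with Gauss sum $-p$. So $A\oplus A'$ is a non-degenerate quadratic space over $\FF_p$ of even dimension with positive Gauss sum. It is therefore hyperbolic, and a maximal isotropic subspace defines an even unimodular overlattice.

If $v\mid\theta$, then $h\bar h=-\theta$ shows that $h\in\mathfrak P$, so $h$ acts as $0$ on $A$. If $v\mid\theta+1$, then $h$ acts as $-1$ on $A$. In both cases $\Lambda$ acts on $A\oplus A'$ by scalars, and the overlattice is stable.
\end{proof}

\section{Construction of a first lattice}\label{sec:first}

We keep the admissible number $\tau$ and put
\[\varepsilon=(-1)^{n+c},\qquad d_+=\varepsilon Q(0),\qquad d_-=\varepsilon Q(-1).\]
From the position of the roots of $Q$ we see that
\begin{equation}\label{eq:signs}
d_+\text{ has sign }(-1)^{n+c+1},\qquad d_-\text{ has sign }(-1)^c.
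\end{equation}
The congruence \eqref{eq:cong} expresses $-\varepsilon Q$ as the determinant of a hermitian matrix over $\Lambda$ with even diagonal. We pass from this matrix to a lattice in the way one passes from a Blanchfield pairing to a scalar form in knot theory; compare \cite{Tro}.

\begin{proposition}\label{prop:first}
There are $\beta_0\in K^\times$ and two-dimensional $\QQ$-spaces $W_\pm$ with $\disc W_\pm=d_\pm$ such that
\[V_0=E(\beta_0)\oplus W_+^+\oplus W_-^-\]
is good.
\end{proposition}

\begin{proof}
Put $\alpha=Q(h)$. By \eqref{eq:cong} we have $\varepsilon Q(u)=\alpha\bar\alpha+4C$ with $C\in\ZZ[u]$. Define
\[
\Phi=\begin{pmatrix}2&\alpha\\ \bar\alpha&-2C\end{pmatrix},\qquad\Psi=w\Phi,\qquad M=\Lambda^2/\Psi\Lambda^2.
\]
Let $*$ denote the conjugate transpose. Then
\[\Psi^*=-\Psi,\qquad\det\Phi=-\varepsilon Q(u),\qquad F:=\det\Psi=-\varepsilon u(u+1)Q(u).\]

\emph{A residue pairing.} For $\varphi\in\QQ(h)$, let $\rho(\varphi)$ be the sum of the residues of $\varphi\,dh/g$ at all points $h\ne-\frac12,\infty$. Then $\rho$ vanishes on $\Lambda\otimes\QQ$. The involution permutes these points and changes the sign of $dh/g$, so $\rho(\bar\varphi)=-\rho(\varphi)$.

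Up to a unit of $\Lambda$, the element $F$ is a monic polynomial $\tilde F\in\ZZ[h]$ with $\tilde F\equiv h^{2n+4}\pmod g$. Since $h$ is invertible modulo $g$, the element $g$ is invertible modulo $\tilde F$. Thus $\Lambda/(F)=\ZZ[h]/(\tilde F)$. For $\varphi\in\ZZ[h]$, the sum of the finite residues of $\varphi\,dh/\tilde F$ is the coefficient of $h^{2n+3}$ in the remainder of $\varphi$ modulo $\tilde F$. It follows that
\begin{equation}\label{eq:perfect}
(\varphi,\psi)\mapsto\rho(\varphi\psi/F)\quad\text{is a perfect $\ZZ$-valued pairing on }\Lambda/(F).
\end{equation}

\emph{The lattice.} The module $M$ is killed by $F$, so it is finitely generated over $\ZZ$. For every prime $p$, the ring $\Lambda/p\Lambda$ is a domain in which $F\ne0$. So $\Psi$ is injective modulo $p$, and $M$ is torsion free. Put
\[(x,y)=\rho(x^*\Psi^{-1}y)=\rho\big(x^*\adj(\Psi)y/F\big).\]
Because $\Psi^*=-\Psi$ and $\rho(\bar\varphi)=-\rho(\varphi)$, this form is well defined on $M$ and symmetric. It satisfies $(\xi x,y)=(x,\bar\xi y)$, and it is integral by \eqref{eq:perfect}.

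We have $\adj\Psi=w\adj\Phi$, and $x^*\adj(\Phi)x\in2\ZZ[u]$ by \eqref{eq:trace}. So the form is even. Now suppose that $(x,y)\in p\ZZ$ for all $x$. By \eqref{eq:perfect} we get $\adj(\Psi)y\equiv Fz\pmod p$ for some $z\in\Lambda^2$. Multiplying by $\Psi$ and cancelling $F$ gives $y\equiv\Psi z\pmod p$, that is, $y\in pM$. So the form is unimodular.

\emph{The decomposition.} Since $u$ is self-adjoint, $M\otimes\QQ$ is the orthogonal sum of its parts supported at $Q(u)=0$, at $h=0$ and at $h=-1$. The prime element $Q(u)$ of the principal ideal domain $\Lambda\otimes\QQ$ divides $F$ exactly once. So the first part is one-dimensional over $E$, and it is some $E(\beta_0)$.

At $h=0$ and $h=-1$ the matrix $\Phi$ is invertible and $w$ has a simple zero. The corresponding parts are therefore planes on which $h$ acts as $0$ and as $-1$. As $dh/(gw)=dh/(h^2+h)$, their Gram matrices are $\Phi^{-1}|_{h=0}$ and $-\Phi^{-1}|_{h=-1}$. At these two points $u=0$ and $u=-1$. Hence the discriminants are $\varepsilon Q(0)$ and $\varepsilon Q(-1)$.
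\end{proof}

\begin{corollary}\label{cor:ramified}
Every prime which ramifies in $\QQ(\sqrt{d_\pm})$ lies in $P_\pm$. In particular, $d_\pm$ is a square if $P_\pm$ is empty. At every prime outside $P_\pm$, the spaces $W_\pm$ and $N_{d_\pm}$ are Witt equivalent.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:outside} with (Q1), and recall that every quadratic field has a ramified prime.
\end{proof}

\section{Construction of the automorphism}\label{sec:aut}

\begin{theorem}\label{thm:lattice}
Let $L$ be even unimodular of signature $(1,8k+1)$. Let $\tau$ be a Salem number of degree $2n$, and let $a,b\ge0$ be integers with $n+a+b=4k+1$. Then
\[S(x)(x-1)^{2a}(x+1)^{2b}\]
is the characteristic polynomial of an element of $\Gamma(L)$ if and only if $\tau$ is admissible and the following conditions hold.
\begin{enumerate}
\item[(i)] $b\equiv c\pmod2$.
\item[(ii)] If $a=0$, then $|S(1)|$ is a square. If $b=0$, then $|S(-1)|$ is a square.
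\item[(iii)] If $a\equiv2\pmod4$, then $P_+\ne\emptyset$. If $b\equiv2\pmod4$, then $P_-\ne\emptyset$.
\end{enumerate}
\end{theorem}

Since $n+a+b$ is odd, \eqref{eq:signs} shows that (i) holds if and only if $d_+$ has sign $(-1)^a$. It also holds if and only if $d_-$ has sign $(-1)^b$.

\subsection{Necessity}
Let $G\in\Gamma(L)$ have the given characteristic polynomial. By Proposition \ref{prop:necessary}, $\tau$ is admissible. The good space $V=L\otimes\QQ$ has the form $E(\beta)\oplus V_+^+\oplus V_-^-$. The spaces $V_+$ and $V_-$ have dimensions $2a$ and $2b$. They are negative definite, because $E(\beta)$ is indefinite.

We claim that $\disc V_+=d_+$. Fix a prime $p$ and put $Z=(V_+\oplus W_+(-1))\otimes\QQ_p$. Lemma \ref{lem:good}(4), applied to $V\oplus V_0(-1)$, shows that $Z^+\oplus Z'$ is good, where
\[Z'=\bigoplus_{v\mid p,\ v\mid\theta}E_v(\beta)\oplus E_v(-\beta_0).\]
Let $j$ be the number of these places at which $\beta/\beta_0$ is not a norm, and let $J$ be the sum of $j$ copies of $H_p^+$. Then $Z'\oplus J$ is good by Lemma \ref{lem:flip}, and $J\oplus J$ is good by (Q2). Cancelling $Z'\oplus J$ from $Z^+\oplus Z'\oplus J\oplus J$, we see that $Z^+\oplus J$ is good. By (Q1), $\QQ(\sqrt{d_+\disc V_+})$ is unramified at $p$. This holds for all $p$, which proves the claim. In the same way $\disc V_-=d_-$.

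Comparing signs gives (i). The zero space has discriminant $1$, which gives (ii). If $P_+$ is empty, then Lemma \ref{lem:outside} shows that the definite space $V_+$ is spanned by an even unimodular lattice. Its dimension $2a$ is then divisible by $8$. The same applies to $V_-$, and (iii) follows.

\subsection{The eigenspaces for $\pm1$}
Assume now that $\tau$ is admissible and that (i)--(iii) hold.

\begin{lemma}\label{lem:eigen}
There are negative definite $\QQ$-spaces $V_+$ and $V_-$ of dimensions $2a$ and $2b$ with $\disc V_\pm=d_\pm$, such that $V_\pm$ and $W_\pm$ are Witt equivalent at all primes outside $P_\pm$.
\end{lemma}

\begin{proof}
We treat $V_+$ and write $d=d_+$. By (i), the sign of $d$ is $(-1)^a$. By Corollary \ref{cor:ramified} we may replace $W_+$ by $N_d$ in the statement.

If $a=0$, then $d$ is a square by (ii), and we take $V_+=0$.

If $a=1$, choose a prime $p_0$ which ramifies in the imaginary field $\QQ(\sqrt d)$. It lies in $P_+$. By (Q5), some $\nu\in\QQ^\times$ fails to be a local norm exactly at $p_0$ and $\infty$. We take for $V_+$ the plane $N_d$ scaled by $\nu$.

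Let $a\ge2$. The integer $s=-2a-\sig N_d$ is divisible by $4$. If $s\equiv4\pmod8$, then $P_+\ne\emptyset$. Indeed, for even $a$ this is (iii), and for odd $a$ it holds because $d<0$. So (Q3) provides a space $U$ of even dimension, discriminant $1$ and signature $s$ which is hyperbolic outside $P_+$. Let $V_+$ be the anisotropic part of $N_d\oplus U$. Its signature is $-2a\le-4$. By (Q4) it is negative definite of dimension $2a$.
\end{proof}

\subsection{Correcting the signature}
Let $\Sigma_\pm\subseteq P_\pm$ be the set of primes where $V_\pm\oplus W_\pm(-1)$ is not hyperbolic. Let $\Sigma_\infty$ be the set of non-split real places of $K$ where $\beta_0>0$. By (Q3) and the description of $E(\beta_0)\otimes\RR$,
\[\sig W_\pm\equiv\sig V_\pm+4|\Sigma_\pm|\pmod8,\qquad\sig E(\beta_0)=2-2n+4|\Sigma_\infty|.\]
The signature of $V_0$ is divisible by $8$, since $V_0$ is good. Also $2-2n-2a-2b=-8k$. Hence
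\[|\Sigma_+|+|\Sigma_-|+|\Sigma_\infty|\quad\text{is even.}\]

Above each $p\in\Sigma_+$ choose a non-split prime of $K$ dividing $\theta$. Above each $p\in\Sigma_-$ choose one dividing $\theta+1$. These primes are distinct, because $\theta$ and $\theta+1$ are coprime. By (Q5), some $\mu\in K^\times$ fails to be a local norm exactly at the chosen primes and at $\Sigma_\infty$. The $\Lambda$-space
\[V=E(\beta_0\mu)\oplus V_+^+\oplus V_-^-\]
has signature $(1,8k+1)$.

Let $p$ be a prime. By (Q2), the space $(V\oplus V_0(-1))\otimes\QQ_p$ is an orthogonal sum of spaces of three kinds:
\begin{itemize}
\item spaces $E_v(\beta_0)\oplus E_v(-\beta_0)$, for the places $v\mid p$ which were not chosen;
\item spaces $E_v(\beta_0\mu)\oplus E_v(-\beta_0)\oplus H_p^\pm$, for the chosen places $v\mid p$;
\item hyperbolic planes on which $h$ acts as $0$ or as $-1$.
\end{itemize}
They are all good, by Lemmas \ref{lem:good}(3) and \ref{lem:flip}. Since $V_0(-1)$ is good, parts (1) and (2) of Lemma \ref{lem:good} show that $V$ is good.

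A $\Lambda$-stable even unimodular lattice in $V$ is isometric to $L$. On it, $g=1+2h$ is an isometry which is trivial modulo $2$ and has the required characteristic polynomial. It multiplies an isotropic real vector by $\tau>0$, so it preserves the positive cone. This completes the proof of Theorem \ref{thm:lattice}.\qed

\subsection{The Enriques lattice}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:necessary} we may assume that $\tau$ is admissible. We have to decide whether some pair $(a,b)$ with $a+b=5-n$ satisfies (i)--(iii). Recall from Corollary \ref{cor:ramified} that $|S(\pm1)|$ is a square if $P_\pm$ is empty.

For $n=5$ and $n=4$, condition (i) leaves at most one pair. Conditions (i) and (ii) then give cases (5) and (4).

Let $n=3$. For odd $c$ the pair $(1,1)$ works. For even $c$ the candidates are $(0,2)$ and $(2,0)$. The first works if and only if $|S(1)|$ is a square and $P_-\ne\emptyset$. The second works if and only if $|S(-1)|$ is a square and $P_+\ne\emptyset$. So the conditions of case (3) are necessary. Conversely, assume them, and say that $|S(1)|$ is a square. If $P_-\ne\emptyset$, then $(0,2)$ works. Otherwise $|S(-1)|$ is a square and $P_+\ne\emptyset$, so $(2,0)$ works.

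Let $n=2$. For even $c$ take $(1,2)$ if $P_-\ne\emptyset$, and $(3,0)$ otherwise. For odd $c$ take $(2,1)$ if $P_+\ne\emptyset$, and $(0,3)$ otherwise.

Let $n=1$. For odd $c$ take $(1,3)$. For even $c$ take $(0,4)$ if $P_+=\emptyset$, take $(4,0)$ if $P_-=\emptyset$, and take $(2,2)$ otherwise.
\end{proof}

\section{Counting and examples}\label{sec:count}

\begin{proof}[Proof of Corollary \ref{cor:small}]
The polynomials $u^i(u+1)^j$ satisfy \eqref{eq:cong}. For $Q=u^2+u-1$ we have $Q(h)Q(\bar h)=-5u^2-5u+1$, so this polynomial does too. By Lemma \ref{lem:lift} there are no further classes modulo $4$ for $n\le2$. For $n=1$ the condition is $\theta\equiv0,-1\pmod4$, and $\tau+\tau^{-1}=2+4\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $\Omega_X\subset\RR^n$ be the set of monic real polynomials $R(t)$ of degree $n$ with one root in $(2,X+X^{-1}]$ and all others in $(-2,2)$. The Salem numbers $\tau\le X$ of degree $2n$ correspond to its irreducible integral points, through $R(2+4u)=4^nQ(u)$.

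The set $\Omega_X$ is semialgebraic of bounded complexity and lies in a ball of radius $O(X)$. It also contains a ball of radius $\gg X$. To see this, fix a monic $R_1$ of degree $n-1$ with simple roots in $(-2,2)$. For large $X$, and for $R_2$ of degree less than $n$ close to $R_1/2$, we have $t^n-XR_2\in\Omega_X$. By Davenport's lemma \cite{Dav}, the integral points of $\Omega_X$ number $\asymp X^n$ and are equidistributed modulo any fixed integer. A reducible one has a factor with all roots in $(-2,2)$. There are finitely many such factors, so only $O(X^{n-1})$ integral points are reducible.

Expanding $R$ in powers of $t-2$ shows that the condition $Q\in\ZZ[u]$ has density $4^{-n(n+1)/2}$. By Lemma \ref{lem:lift}, the admissible numbers therefore have density $2^{-n(n+2)}$. For $n\ge2$, the values $Q(0)$, $Q(-1)$ and the coefficients of $u^2,\dots,u^{n-1}$ form a system of coordinates over $\ZZ$. Each has size $O(X)$. So one square condition leaves $O(X^{n-1/2})$ polynomials, and two leave $O(X^{n-1})$. For $n=3$, half of the admissible classes have odd $c$. This proves (1) and the upper bounds in (2).

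For the lower bounds let $n=4$ or $5$, and take $Q\equiv u^{n-2}(u+1)^2\pmod4$. Then \eqref{eq:cong} holds, $c$ is even, and $Q(0)\equiv Q(-1)\equiv0\pmod4$. We let the coordinates of $Q$ range over a box in $\Omega_X$ with sides $\gg X$. We require $|Q(-1)|$ to be an even square, and for $n=5$ we require the same of $|Q(0)|$. This gives $\gg X^{7/2}$ and $\gg X^4$ polynomials. They are irreducible, because no monic non-constant integral polynomial has all its roots in $(-1,0)$.

It remains to prove the upper bound in (3). There are $O(X^4)$ Salem numbers $\tau\le X$ of degree at most $8$. If one of degree $10$ comes from an isometry of $E_{10}$, then $|R(\pm2)|=|S(\pm1)|$ are squares by \cite{GM}. This again leaves $O(X^4)$ possibilities.
\end{proof}

\begin{remark}
As a check, the table lists five of the Salem polynomials which Dolgachev \cite[\S3.1]{Dol} obtained by multiplying involutions in $\Gamma(E_{10})$. They are all admissible. The last column gives the case of Theorem \ref{thm:main}.
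\[
\begin{array}{llrrc}
S&Q&Q(0)&Q(-1)&\text{case}\\ \hline
x^2-14x+1&u-3&-3&-4&(1)\\
x^4-16x^3+14x^2-\dots&u^2-3u-1&-1&3&(1)\\
x^6-186x^5-129x^4-332x^3-\dots&u^3-45u^2-54u-15&-15&-7&(2)\\
x^6-54x^5+63x^4-84x^3+\dots&u^3-12u^2-9u-1&-1&-5&(3)\\
x^8-320x^7-548x^6-704x^5-698x^4-\dots&u^4-78u^3-153u^2-90u-15&-15&1&(4)
\end{array}
\]
\end{remark}

\begin{remark}
The splitting condition in case (3) is a global obstruction, and it occurs infinitely often. Let
\[Q=u(u+1)(u-j)-1,\qquad j\equiv1\pmod4,\quad j\ge5.\]
Then $Q(0)=Q(-1)=-1$ and $Q(-\frac12)>0$, so $Q$ belongs to a Salem number $\tau$ of degree $6$. We have $Q\equiv u^3-u-1\pmod4$, and for this cubic the left hand side of \eqref{eq:cong} is $-5u^3-4u^2+u+1$. So $\tau$ is admissible, $c$ is even, and $|S(\pm1)|$ are squares. But $\theta(\theta+1)$ is a unit, so $\tau$ is not realised on a generic Enriques surface.

There is no local obstruction. Here $d_+=d_-=1$, so $W_\pm$ are hyperbolic and $E(\beta_0)$ is good. Adding two hyperbolic planes with $h=0$, we obtain for every $p$ an isometry of $E_{10}\otimes\ZZ_p$ which is trivial modulo $2$ and has characteristic polynomial $S(x)(x-1)^4$. The same polynomial clearly occurs on $E_{10}\otimes\RR$.
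\end{remark}

\end{document}
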